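# Location and Depth of Resonant Activation Under Noise Intensity Fluctuation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study escape from a polynomial potential well driven by white noise whose amplitude is an Ornstein–Uhlenbeck process with relaxation rate $\gamma$. Resonant activation (RA) in this model was found numerically by Hasegawa and Arita. We prove that it occurs at weak noise, and we determine the global minimum of the mean first passage time (MFPT) over all $\gamma>0$. Both the optimal rate and the minimal time are obtained with their exact asymptotic prefactors. The optimal rate is not of order one: it vanishes as a stretched exponential of the inverse noise intensity, with an exponent containing the universal factor $(\sqrt2-1)/2$. The non-monotonic dependence of the RA strength on the squared variation coefficient disappears in the same limit.

## I. Introduction

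The lifetime of a metastable state depends exponentially on the noise intensity. Variations of that intensity, caused for example by extrinsic noise in a cell or by a heterogeneous medium, can therefore control the escape. Hasegawa and Arita [1,2] described this situation by

$$\frac{dx}{dt}=-U'(x)+s\,\xi_x(t),\qquad \frac{ds}{dt}=-\gamma(s-\alpha)+\sqrt\gamma\,\xi_s(t),\tag{1}$$

where $\xi_x,\xi_s$ are independent white noises with correlations $2D_x\delta(t-t')$ and $2D_s\delta(t-t')$. The effective intensity is $Q=D_x(D_s+\alpha^2)$, and the squared variation coefficient is $\rho=D_s/\alpha^2$. For the quartic bistable potential at $Q=0.08$, their computations [1] showed a minimum of the MFPT near $\gamma\simeq1$, deepest around $\rho\simeq1$.

Such a minimum is called RA and was discovered for fluctuating barriers [3]. In that setting, slow fluctuations are described by a kinetic model with a random Kramers rate, and the MFPT has a plateau at the inverse of the averaged rate [4,5]. Reimann combined the kinetic model with quasipotential theory to analyze the minimum [6]. Further approximations and solvable cases are given in Refs. [7–9]. RA under a two-valued temperature was reported in Ref. [10]. Equation (1) is also a diffusing-diffusivity model [11], whose first-passage properties have been studied without a barrier [12]. To our knowledge, neither the existence nor the position of the minimum has been established for Eq. (1). The intensity in this model is unbounded and repeatedly vanishes, so adiabatic expansions are not uniformly valid.

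In this paper, we solve the weak-noise problem for polynomial wells. For the potential of Ref. [1], with $A=(2D_xD_s)^{-1/2}\to\infty$ and $\rho$ fixed, the optimal rate and the minimal MFPT are

$$\gamma_*\sim\frac1A\left[\frac{48\cosh\sqrt{\sqrt2A/\rho}}{5\pi\cosh\sqrt{A/\rho}}\right]^{1/2}e^{-(\sqrt2-1)A/2},\qquad \tau_{\min}\sim\frac{\pi\,e^{A+3/(8\rho)}}{\sqrt2\cosh\sqrt{A/\rho}}.\tag{2}$$

The leading factor $e^A$ is just the inverse of a Gaussian average of the Arrhenius factor. The main work is to resolve exponentially small variations of the MFPT along the plateau, and to exclude every other value of $\gamma$. The idea of balancing slow and fast corrections comes from the fluctuating-barrier literature [6,8]. Our tool is the perturbed test function method [13].

Section II specifies the model, and Sec. III collects estimates for the two variables separately. Section IV states and proves the main theorem. The RA minimum is derived in Sec. V and discussed in Sec. VI, and Sec. VII concludes.

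## II. The Model

Let $U$ be a polynomial with $U'<0$ on $(-\infty,-1)$, $U'>0$ on $(-1,0)$ and $U'(0)=0$. Assume $U''(-1)>0>U''(0)$, and set $U(-1)=0$ and $\Delta=U(0)$. As in Ref. [1], the particle starts at $x=-1$ with $s$ stationary. Let $\mathcal T$ be the first time at which $x=0$, and let $\tau(\gamma)=\mathbb E\mathcal T$.

We fix $\rho\in(0,\infty]$, take $\alpha\ge0$, and use the large parameter

$$A=\sqrt{\frac{2\Delta}{D_xD_s}}=\sqrt{\frac{2\Delta(1+\rho)}{\rho Q}}.\tag{3}$$

The rescaled amplitude $\sigma=s/\sqrt{AD_s}$ has a Gaussian stationary density $P_{st}$ with variance $1/A$ and mean $a=(\rho A)^{-1/2}$. Averages over $P_{st}$ are written $\langle\cdot\rangle$. The backward generator is $L=L_x+\gamma L_\sigma$, where

$$L_x=T\partial_x^2-U'\partial_x,\qquad T=\frac{2\Delta\sigma^2}{A},\qquad L_\sigma=A^{-1}\partial_\sigma^2-(\sigma-a)\partial_\sigma.\tag{4}$$

The MFPT is finite. Indeed, $x^2+M\sigma^2$ is a Lyapunov function for large $M$, and from any compact set the barrier is reached in unit time with probability bounded below.

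Positive constants $c,C$ may change from line to line and never depend on $A$ or $\gamma$. We write $X\asymp Y$ for $cY\le X\le CY$, and $X\lesssim Y$ for $X\le e^{o(A)}Y$. We also put

$$\ell=\ln A,\qquad U_+=U\mathbf 1_{x>-1},\qquad u=U_+/\Delta,\qquad \kappa=\pi^{-1}\sqrt{U''(-1)|U''(0)|}.$$

All test functions below are $C^1$ and piecewise $C^2$, so Dynkin's formula applies.

## III. Frozen Escape and Stationary Averages

### A. Frozen intensity

For a fixed $x_0\in(-1,0]$ and an inverse intensity $\beta$, define

$$G(x)=\beta\int_{-\infty}^x\!dy\int_{-\infty}^{\min(y,x_0)}\!dy'\,e^{\beta H},\qquad H=U(y)-U(y').\tag{5}$$

Set $k_\beta=1/G(0)$ and $g=k_\beta G$. Then $0<g\le1=g(0)$ and

$$\beta^{-1}g''-U'g'=k_\beta\mathbf 1_{x<x_0}.\tag{6}$$

We need the logarithmic derivatives

$$q=g'/g,\qquad h=-\Delta^{-1}\partial_\beta\ln g,\qquad V=\Delta^{-2}\partial_\beta^2\ln g.$$

We call the set $\{-1<x\le0:\beta U(x)\ge\sqrt\ell\}$ the *slope*. The following lemma is proved in the Appendix.

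**Lemma 1.** Uniformly for $\beta\asymp A$:

1. $G'\asymp(|U'|+A^{-1/2})^{-1}$ for $x\le-1$, and $G(-1)\asymp\ell$. On $[-1,0]$, we have $G'\asymp\sqrt A\,e^{\beta U}$ and $G\le C\ell+Ce^{\beta U}/(1+\sqrt A\,U')$. Also $k_\beta\sim\kappa e^{-\beta\Delta}$, and the choice of $x_0$ affects $k_\beta$ only by a factor $1+O(e^{-cA})$.
2. $h=1-u+O(\ell/A)$, $V=O(\ell^2/A^2)$, and $|\partial_\beta^jg|\le C_jg$.
3. On the slope, $q\ge0.9\beta U'$ and $c\sqrt A\le q\le CA$.
4. If $x_0<x_1<0$ are fixed, then on $[x_1,0]$ we have $0\le h\le CU'q/A$ and $|V|\le Ch/A$.

We will evaluate $g$ at $\beta=AB(\sigma)/(2\Delta)$, with $B$ chosen so that $r:=\beta T=\sigma^2B\le1$. Wherever $B'=-2\sigma/z^2$ for some $z=z(\sigma)$, the chain rule gives

$$\Lambda:=\frac{L_\sigma g}{g}=\frac{A\sigma^2h}{z^2}\Big(\frac h{z^2}-1\Big)+\frac{Aa\sigma h}{z^2}+\frac{A\sigma^2V}{z^4}-\frac{hB''}2.\tag{7}$$

For a positive function $m(x)$ with $v=-m'/m$, Eq. (6) gives

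$$L_x(mg)=mrk_\beta\mathbf 1_{x<x_0}+mg\,(\Theta-Tv'),\qquad \Theta=-(1-r)U'q-v(2Tq-U')+Tv^2.\tag{8}$$

For $x\le-1$, Lemma 1 shows that $-(1-r)U'qg\le C(1-r)k_\beta$. On the slope, if $0\le v\le q/10$, then

$$\Theta\le-10(1-r)vU'+vU'-1.9\,vTq\le-v\,(U'/2+Tq/5),\tag{9}$$

where we used $Tq\ge0.9\,rU'$.

### B. Averages over the intensity

Let $k(\sigma)$ denote $k_\beta$ for $x_0=0$ and $\beta=1/T$. It is the inverse MFPT from $-\infty$ to $0$ at constant intensity $T$. Define $K=\langle k\rangle$, which does not depend on $\gamma$.

For bounded $\sigma$ we have $k\sim\kappa e^{-A/(2\sigma^2)}$, and Eq. (5) gives $k\le2T$ for all $\sigma$. The function $n/(2\sigma^2)+\sigma^2/2$ has minimum $\sqrt n$ at $\sigma^2=\sqrt n$, with second derivative $4$. Laplace's method at the two minima yields

$$\langle k^n\rangle\sim\kappa^ne^{-\sqrt nA-3/(8\rho)}\cosh\sqrt{\sqrt nA/\rho},\qquad n=1,2.\tag{10}$$

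For bounded $F(\sigma)$, let $RF=\int_0^\infty(e^{tL_\sigma}F-\langle F\rangle)\,dt$. This is the mean-zero solution of $-L_\sigma RF=F-\langle F\rangle$, and

$$(RF)'(\sigma)=\frac A{P_{st}(\sigma)}\int_\sigma^\infty(F-\langle F\rangle)P_{st}\,d\sigma'.\tag{11}$$

Put $\eta=\sqrt A(\sigma-a)$ and $N=\tau+A^2/\gamma$.

**Lemma 2.** Let $0<\theta<1$ and let $F$ be bounded, with supremum norm $\|F\|$. Then $|RF|\le C\|F\|(1+|\eta|)$, and

$$\mathbb E\,e^{\theta\eta_{\mathcal T}^2/2}\le C_\theta\gamma N,\tag{12}$$

$$\mathbb E\!\int_0^{\mathcal T}\!F\,dt=\tau\langle F\rangle-\gamma^{-1}\mathbb E\,RF(\sigma_{\mathcal T}),\tag{13}$$

$$\mathbb E\!\int_0^{\mathcal T}\!F\,dt\le N\big(\langle F\rangle+Ce^{-A^2}\|F\|\big)\quad\text{if }F\ge0.\tag{14}$$

If $|F|\le e^{\theta\eta^2/2}$, then $RF$ and its first two $\eta$-derivatives are bounded by $C_\theta(1+\eta^2)e^{\theta\eta^2/2}$.

*Proof.* Since $L_\sigma e^{\theta\eta^2/2}\le C_\theta$, Dynkin's formula and Fatou's lemma give (12). Equation (13) is Dynkin's formula for $RF$.

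The Gaussian transition density satisfies $|e^{tL_\sigma}F-\langle F\rangle|\le C\|F\|(1+|\eta|)e^{-t}$, which gives the first bound. For $F\ge0$, splitting the time integral at $t=A^2$ gives

$$RF\ge-A^2\langle F\rangle-C\|F\|(1+|\eta|)e^{-A^2}.$$

Together with (12) and (13), this proves (14). The last statement follows from (11), the equation for $RF$, and $\langle RF\rangle=0$. ∎

Taking $\theta$ close to $1$ in (12), we obtain, for each fixed $z>0$,

$$\mathbb E\big[1+|\eta_{\mathcal T}|;\ \sigma_{\mathcal T}^2\ge z\big]\lesssim\gamma Ne^{-Az/2}.\tag{15}$$

Throughout, $\chi(\sigma)$ is a smooth cutoff equal to $1$ for $\sigma^2\le11$ and to $0$ for $\sigma^2\ge12$.

## IV. Mean First Passage Time

Define

$$I=\int_{-1}^0\frac{u(1-u)}{U'}\,dx,\qquad b_1=IA,\qquad b_2=\frac{2\sqrt2\,\kappa}{A}\,\frac{\cosh\sqrt{\sqrt2A/\rho}}{\cosh\sqrt{A/\rho}}\,e^{-(\sqrt2-1)A}.\tag{16}$$

**Theorem.** There are $p,c>0$ such that, as $A\to\infty$, the following hold uniformly in $\gamma$.

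**(a)** For $e^{-0.31A}\le\gamma\le A^{-p}$,

$$K\tau(\gamma)=1+(1+o(1))\Big(b_1\gamma+\frac{b_2}\gamma\Big).$$

**(b)** For $0<\gamma\le e^{-0.31A}$, we have $K\tau(\gamma)\ge1+e^{-0.15A}$.

**(c)** For $\gamma\ge A^{-p}$, we have $K\tau(\gamma)\ge e^{cA\min(\gamma,1)}$.

In Secs. IV A–D we take $\gamma\le A^{-p}$ and $x_0=0$.

### A. Occupation estimate

Choose a smooth even function $\tilde z(\sigma)$ that equals $\sigma^2$ for $\sigma^2\ge1/10$ and is constant for $\sigma^2\le1/20$. For $\sigma^2\le1/10$, require $\sigma^2\le\tilde z\le1/10$. Set $B=1/\tilde z$ and $W_\theta=e^{\theta A\tilde z/2}$.

For fixed $\theta\in[-15,2/3]$, minimizing $1/(2\sigma^2)+(1-\theta)\sigma^2/2$ gives

$$\langle\chi W_\theta k_\beta\rangle=e^{-A\sqrt{1-\theta}+o(A)}.\tag{17}$$

The region $\sigma^2\le1/10$ is negligible here because $k_\beta\le Ce^{-5A}$ on it.

**Lemma 3.** If $p$ is large enough, then

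$$\mathbb E(\chi W_\theta)(\sigma_{\mathcal T})+\mathbb E\!\int_0^{\mathcal T}\!\chi W_\theta\,\sigma^2g\,dt\le A^CN\langle\chi W_\theta k_\beta\rangle.\tag{18}$$

*Proof.* Take a smooth $v$ with $0\le v\le1$, equal to $1$ on $[-1,0]$ and to $0$ for $x\le-2$. Then $m\asymp1$. Off the slope we have $g\le A^Ck_\beta$, and on the slope (9) applies. Hence, for all $x\le0$ and $\sigma^2\le12$,

$$L_x(mg)\le A^Ck_\beta-cA^{-1/2}\sigma^2g.$$

The function $L_\sigma(W_\theta g)$ vanishes for $\sigma^2\le1/20$, so it is bounded by $A^C\sigma^2W_\theta g$. After multiplication by $\gamma\le A^{-p}$, it is absorbed by half of the negative term above.

Derivatives of $\chi$ contribute at most $A^CW_\theta\mathbf 1_{11\le\sigma^2\le12}$, whose average is smaller than (17). The initial mean of $\chi W_\theta mg$ is at most $C\ell\langle\chi W_\theta k_\beta\rangle$. Dynkin's formula for $\chi W_\theta mg$ and (14) now give (18). ∎

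We call $1/10\le\sigma^2\le11$ the *window*. On it, $k_\beta=k$ and $L_xg=k$. Let $w_0$ be a smooth cutoff supported in the window and equal to $1$ for $1/5\le\sigma^2\le10$. Since $\mathbf 1_{\sigma^2\le1/5}\le e^{1.5A}W_{-15}$, Eqs. (15), (17) and (18) give

$$\mathbb E\big[(1+|\eta_{\mathcal T}|)(1-w_0(\sigma_{\mathcal T}))\big]\lesssim Ne^{-2.5A}.\tag{19}$$

Next, suppose $w$ is supported in the window and $|w|,|w'|,|w''|\lesssim MW_\theta$. Then $L(wg)=wk+\gamma L_\sigma(wg)$. Dynkin's formula and (18) yield

$$\Big|\mathbb E\,w(\sigma_{\mathcal T})-\mathbb E\!\int_0^{\mathcal T}\!wk\,dt\Big|\lesssim M\gamma Ne^{-A\sqrt{1-\theta}}.\tag{20}$$

The initial term is covered by this bound because $\gamma N\ge1$.

### B. Expansion on the plateau

Let $\mathcal Gf$ be the integral (5) with a factor $f(y')$ inserted, so that $L_x\mathcal Gf=f$ on the window. Define

$$k_1=k\,\mathcal G(L_\sigma g)(0),\qquad g_1=\mathcal G(k_1-L_\sigma g).$$

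Then $g_1(0)=0$ and

$$L(g+\gamma g_1)=k+\gamma k_1+\gamma^2L_\sigma g_1.$$

By Lemma 1, the $\sigma$-derivatives of $g$ up to fourth order are bounded by $A^Cke^{\beta U_+}$, and

$$\beta\int_{-\infty}^y(1+|H|)^2e^{\beta H+\beta U_+(y')}\,dy'\le A^CG'(y).$$

Differentiating under the integral therefore gives $|\partial_\sigma^jk_1|\le A^Ck$ and $|\partial_\sigma^jg_1|\le A^Cg$ for $j\le2$.

Apply Dynkin's formula to $w_0(g+\gamma g_1)$. The term $\gamma^2L_\sigma g_1$ is controlled by (18) with $\theta=0$. Derivatives of $w_0$ are controlled by (18) with $\theta=-15$ at the lower edge, and by (14) at the upper edge. Using (19), we obtain

$$1=\mathbb E\!\int_0^{\mathcal T}\!w_0(k+\gamma k_1)\,dt+O(\gamma^2A^CKN)+E_1,\qquad |E_1|\lesssim e^{-A}+Ne^{-2.5A}.\tag{21}$$

It remains to average over $\sigma$. Put

$$F_1=w_0k,\qquad \psi_1=RF_1,\qquad F_2=w_0k\psi_1,\qquad \psi_2=RF_2.$$

Since $1/(2\sigma^2)+\theta\sigma^2/2\ge\sqrt\theta$, we have $F_1\lesssim e^{-A\sqrt\theta}e^{\theta\eta^2/2}$ for $0<\theta<1$. By Lemma 2, on the window, $\psi_1$, its first two derivatives and $R(w_0k_1)$ are all $\lesssim e^{-A\sqrt\theta}W_\theta$ in absolute value. Using $\theta=1/3$ for both factors of $F_2$ gives $|\psi_2|\lesssim e^{-2A/\sqrt3}W_{2/3}$ there.

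Equations (17)–(20), with $\theta=1/2$ or $2/3$, now give

$$\mathbb E|R(w_0k_1)(\sigma_{\mathcal T})|\lesssim Ne^{-\sqrt2A},\qquad \mathbb E|\psi_2(\sigma_{\mathcal T})|\lesssim Ne^{-\sqrt3A},$$

$$\Big|\mathbb E\psi_1(\sigma_{\mathcal T})-\mathbb E\!\int_0^{\mathcal T}\!F_2\,dt\Big|\lesssim\gamma Ne^{-\sqrt2A}+Ne^{-2.5A}.$$

Apply (13) to $F_1$, $w_0k_1$ and $F_2$, and note that $|K-\langle F_1\rangle|\lesssim e^{-2.5A}$. Equation (21) becomes

$$1=\tau\Big[K+\gamma\langle w_0k_1\rangle-\frac{\langle F_2\rangle}\gamma\Big]+O(\gamma^2A^CKN)+E_2,\tag{22}$$

where

$$|E_2|\lesssim e^{-A}+N\big(e^{-\sqrt2A}+\gamma^{-2}e^{-\sqrt3A}\big).$$

### C. The two coefficients

**The term proportional to $\gamma$.** Exchanging the order of integration gives

$$k_1=k\int_{-\infty}^0\Lambda\,gn\,dx,\qquad n(x)=\beta e^{-\beta U(x)}\int_x^0e^{\beta U(y)}dy.$$

By Lemma 1 and Laplace's method, $gn\to1/U'$ on $(-1,0)$, and

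$$gn\le C\ell\sqrt A\,e^{-\beta U}+\frac C{U'+A^{-1/2}}\quad\text{on }[-1,0].$$

The half-line $x\le-1$ contributes $O(\ell)$ to $\int gn\,dx$. Hence $\int gn\,dx=O(\ell)$ and $\int u(1-u)gn\,dx\to I$.

Equation (7) with $z=\sigma^2$ gives

$$\Lambda/A=-u(1-u)+O(|\sigma^2-1|+A^{-1/2}).$$

Under the density proportional to $w_0kP_{st}$, the mean of $|\sigma^2-1|$ is $O(A^{-1/2})$. Therefore

$$\langle w_0k_1\rangle\sim-IAK=-b_1K.\tag{23}$$

**The term proportional to $1/\gamma$.** Integration by parts gives $\langle F_2\rangle=A^{-1}\langle\psi_1'^2\rangle$. For $1.1\le\sigma^2\le9$, the endpoint Laplace method applied to (11) gives

$$\psi_1'\sim\frac{k}{\sigma-\sigma^{-3}}.$$

For $\sigma^2\le1.1$ we have $|\psi_1'|\le2AK/P_{st}$, so this range contributes $\lesssim e^{-1.45A}$. The range $\sigma^2\ge9$ contributes $\lesssim e^{-4.5A}$. Both are negligible compared with $\langle k^2\rangle$.

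The density $k^2P_{st}$ concentrates at $\sigma^2=\sqrt2$, where $(\sigma-\sigma^{-3})^{-2}=2\sqrt2$. By (10),

$$\langle F_2\rangle\sim\frac{2\sqrt2}A\langle k^2\rangle\sim b_2K.\tag{24}$$

**Proof of (a).** In the stated range, $KN=K\tau+o(1)$ and $b_1\gamma+b_2/\gamma\to0$. The relative errors in (22) compare with the retained terms as follows:

- $\gamma^2A^C=o(b_1\gamma)$ for large $p$.
- $e^{-(\sqrt2-1)A+o(A)}=o(\sqrt{b_1b_2})$, and $b_1\gamma+b_2/\gamma\ge2\sqrt{b_1b_2}$.
- $\gamma^{-2}e^{-(\sqrt3-1)A+o(A)}=o(b_2/\gamma)$, because $\sqrt3-\sqrt2>0.31$.

Substituting (23) and (24) into (22) first gives $K\tau\to1$, and then gives (a). ∎

### D. Slower fluctuations

First let $e^{-0.8A}\le\gamma\le e^{-0.31A}$. Choose a smooth $w$ with $0\le w\le w_0$, equal to $w_0$ for $\sigma^2\le1.7$ and to $0$ for $\sigma^2\ge1.71$. Equations (14), (15), (19) and (20) give

$$1\le N\big(\langle wk\rangle+e^{-1.16A+o(A)}\big).$$

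Since $1/3.42+0.855<1.148$, the excluded part of the average satisfies $K-\langle wk\rangle\ge e^{-1.148A}$. Thus $KN\ge1+e^{-0.149A}$. Because $KA^2/\gamma\lesssim e^{-0.2A}$, part (b) follows in this range.

For $\gamma\le e^{-0.8A}$, use $g$ with the constant $B=1/0.45$, so that $k_\beta\le Ce^{-1.11A}$. Until $\sigma^2$ reaches $0.45$, Eq. (8) gives $Lg\le Ck_\beta$. The argument for (12) bounds the probability of reaching that level by time $t$. Hence

$$\mathbb P(\mathcal T\le t)\lesssim(1+t)e^{-1.11A}+(1+\gamma t)e^{-0.225A}.$$

This tends to zero for $t=e^{1.02A}$. Thus $\tau\ge e^{1.02A}/2$, which completes (b). ∎

### E. Faster fluctuations

Fix $-1<x_0<x_1<0$. We treat $\gamma\ge\gamma_0$ first, with a constant $\gamma_0$ determined below.

**The range $\gamma\ge\gamma_0$.** Let $\zeta=(x-x_0)_+$ and

$$\Phi=M\zeta^2+\frac\nu\gamma(\sigma-a)^2,\qquad M=\frac2{(x_1-x_0)^2},\qquad \nu=32\Delta M^2,\qquad \gamma_0=4\nu.$$

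For $x\le x_1$,

$$\frac{Le^{A\Phi}}{e^{A\Phi}}\le A\Big[-2MU'\zeta+8\Delta M^2\zeta^2\sigma^2-\nu(\sigma-a)^2\Big]+4\Delta M\sigma^2+2\nu\le C-cA\big[\zeta+(\sigma-a)^2\big].$$

Where the right side is positive, $A\Phi$ is bounded. So $Le^{A\Phi}\le C$. The initial mean of $e^{A\Phi}$ is at most $\sqrt2$. Stopping at $x_1$ gives $e^{2A}\le\sqrt2+C\tau$, which proves (c) in this range.

**The range $A^{-p}\le\gamma\le\gamma_0$.** Put

$$\hat\gamma=\min(\gamma,1),\qquad \delta=A^{-0.45},\qquad z_1=1-\delta,\qquad \mu=\gamma A\delta.$$

We replace $1/\sigma^2$ below $z_1$ by its tangent as a function of $\sigma^2$:

$$B=\begin{cases}1/\sigma^2,&\sigma^2\ge z_1,\\ (2z_1-\sigma^2)/z_1^2,&\sigma^2\le z_1.\end{cases}$$

Then $r\le1$, and (7) holds with $z=\max(\sigma^2,z_1)$. Using Lemma 1 and $Aa^2=1/\rho$, we find, for $\sigma^2\le12$,

$$\Lambda\le\begin{cases}CA\delta,&x\le x_0,\\ C-cA\sigma^2,&x_0\le x\le x_1,\\ h\,(C-cA\sigma^2),&x_1\le x\le0.\end{cases}\tag{25}$$

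Let $\varphi_1$ be a smooth cutoff equal to $1$ for $x\le x_0$ and to $0$ for $x\ge x_1$. Let $\varphi_2\ge0$ be smooth, supported in $(x_0,x_1)$, with integral $1$. Now put $\zeta=(x+1)_+$, and define

$$v=\frac{M\mu\,\zeta}{\zeta^2+1/A}\,\varphi_1-\lambda\hat\gamma A\,\varphi_2,\qquad m(x)=\exp\int_x^0v.$$

The new constants $M$ (large) and $\lambda\le1$ (small) are fixed below. We bound $L(mg)$ in four regions, using (8) and (25).

*Barrier top, $x\ge x_1$.* Here $L(mg)/(mg)=-(1-r)U'q+\gamma\Lambda$. Both terms are nonpositive unless $\sigma^2\le C/A$. In that case $1-r\ge1/2$, while Lemma 1(4) gives $\gamma\Lambda\le CU'q/A$. Thus $L(mg)\le0$.

*Middle, $x_0<x<x_1$.* We have

$$-(1-r)U'q+\gamma\Lambda\le-cA(1-r+\gamma\sigma^2)+C\gamma\le-c\hat\gamma A.$$

The terms containing $v$ total at most $C\lambda\hat\gamma A+o(\hat\gamma A)$. For small $\lambda$, again $L(mg)\le0$.

*Lower slope, $-1<x\le x_0$ with $\beta U\ge\sqrt\ell+M'\mu$.* If $M'$ is large compared with $M$, then $v\le q/10$. Moreover, $vU'\ge cM\mu$ and $T|v'|=o(\mu)$. By (9), $\Theta-Tv'\le-cM\mu$. For large $M$ this absorbs $\gamma\Lambda\le C\mu$, so $L(mg)\le mk_\beta$.

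*Remaining part of $x\le x_0$.* Here $G\le Ce^{\sqrt\ell+M'\mu}$, and $vU'+Tv^2+T|v'|+\gamma\Lambda\le C(\mu+\mu^2)$. Therefore

$$L(mg)\le mk_\beta\Big[1+C(1-r)+C(\mu+\mu^2)e^{\sqrt\ell+M'\mu}\Big]\le mk_\beta[1+C(1-r)]\,e^{\mu A^{0.1}}.$$

For $x\le x_0$ we have $m\le e^{-\lambda\hat\gamma A+C\mu\ell}$. Since $\mu A^{0.1}=o(\hat\gamma A)$, the four estimates combine to

$$L(mg)\le e^{-\lambda\hat\gamma A/2}\,k_\beta\,[1+C(1-r)]\qquad(x\le0,\ \sigma^2\le12).\tag{26}$$

The right side depends only on $\sigma$. For $\sigma^2\ge z_1$ we have $r=1$ and $k_\beta=k(1+O(e^{-cA}))$. For $\sigma^2\le z_1$,

$$(B+\sigma^2)/2\ge1+\delta^2/2,\qquad e^{Aa\sigma}\le e^{\sqrt{A/\rho}}.$$

Comparison with (10) therefore gives

$$\langle\chi k_\beta[1+C(1-r)]\rangle\le K(1+e^{-A^{0.05}}).$$

Finally, apply Dynkin's formula to $\chi mg$, noting that $m\le e^{o(A)}$ and $m(0)=1$. The initial mean is $\lesssim e^{-A}$, and the cutoff terms are controlled by (14) and (15). We obtain

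$$1-e^{-A/2}\le N\Big[Ke^{-\lambda\hat\gamma A/2}(1+e^{-A^{0.05}})+e^{-4A}\Big].$$

Since $N\le\tau+A^{p+2}$ and $\hat\gamma\ge A^{-p}$, it follows that $K\tau\ge e^{\lambda\hat\gamma A/3}$. This completes (c). ∎

## V. Resonant Activation

**Corollary.** For large $A$, the function $\tau(\gamma)$ attains its minimum on $(0,\infty)$. Every global minimizer satisfies

$$\gamma_*\sim\frac1A\left[\frac{2\sqrt2\,\kappa}{I}\,\frac{\cosh\sqrt{\sqrt2A/\rho}}{\cosh\sqrt{A/\rho}}\right]^{1/2}e^{-(\sqrt2-1)A/2},\tag{27}$$

and

$$\tau_{\min}=\frac{1+(2+o(1))\sqrt{b_1b_2}}K\sim\frac{e^{A+3/(8\rho)}}{\kappa\cosh\sqrt{A/\rho}}.\tag{28}$$

*Proof.* The rate $\sqrt{b_2/b_1}$ lies in the range of (a). At this rate,

$$K\tau-1\sim2\sqrt{b_1b_2}=e^{-(\sqrt2-1)A/2+o(A)}.$$

As $(\sqrt2-1)/2>0.2$, this is smaller than the lower bounds in (b) and (c). The infimum is therefore taken over the compact range of (a).

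Realize $\sigma$ as a unit-rate process evaluated at time $\gamma t$. The paths of $x$ then depend continuously on $\gamma$ in probability, and Fatou's lemma shows that $\tau$ is lower semicontinuous. Hence the infimum is attained. Part (a) forces $b_1\gamma_*+b_2/\gamma_*\sim2\sqrt{b_1b_2}$, that is, $\gamma_*\sim\sqrt{b_2/b_1}$. Equations (10) and (16) give the explicit forms. ∎

For $U=(x^2-1)^2/4$, we have $\Delta=1/4$, $\kappa=\sqrt2/\pi$ and

$$I=\int_0^1x(1-x^2)(2-x^2)\,dx=\frac5{12}.$$

Substitution gives Eq. (2).

## VI. Discussion

The two terms in part (a) come from different intensities. Most escapes occur at $\sigma^2\simeq1$. The term $b_1\gamma$ measures the change of intensity while the particle climbs the barrier. The term $b_2/\gamma$ measures the depletion of survivors during periods of high intensity. It is quadratic in the rate, so it is dominated by the rarer value $\sigma^2\simeq\sqrt2$. This mismatch produces the factor $\sqrt2-1$, whatever the shape of the well.

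The corollary also determines how the RA strength depends on $\rho$ at weak noise. At fixed $Q$, the parameter $A$ in (3) decreases strictly with $\rho$. For any fixed $\rho<\rho'\le\infty$, Eq. (28) therefore gives

$$\frac{\tau_{\min}(\rho')}{\tau_{\min}(\rho)}\to0\qquad(Q\to0).$$

Thus neither the optimum at $\gamma\simeq1$ nor the saturation at $\rho\simeq1$ persists as the noise is reduced. There is no conflict with the computations of Ref. [1]. Their value $Q=0.08$ corresponds to $2.5\le A<3.6$ for $\rho\ge1$, which is far from the asymptotic regime.

## VII. Concluding Remarks

We have proved that RA occurs in model (1) at weak noise, and we have found the position and the value of the global minimum with exact asymptotic constants. The proof covers all $\gamma>0$ and retains both the zeros and the unbounded excursions of the intensity.

The results are asymptotic at fixed $\rho$, and we have not estimated how large $A$ must be. We have also not treated stochastic resonance. The corollary settles the RA side of the trade-off proposed in Ref. [1] at weak noise, while a comparable theorem for the spectral amplification factor is left for future work.

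## Appendix: Proof of Lemma 1

**Part 1.** For $y\le-1$ and $t\ge0$,

$$U(y-t)-U(y)\ge c\,(t|U'(y)|+t^2),$$

and the reverse inequality holds with another constant for $t\le1$. This gives the estimate of $G'$ for $x\le-1$. Since $\deg U\ge3$, its integral converges and is $\asymp\ell$. For $y\ge-1$, the inner integral of $e^{-\beta U}$ in (5) is $\asymp A^{-1/2}$, which gives the second estimate of $G'$.

For $-1\le x-t\le x\le0$, we have $U(x)-U(x-t)\ge c\,(tU'(x)+t^2)$. Hence

$$J(x):=\int_{-1}^xe^{-\beta[U(x)-U(y)]}dy\le\frac C{\sqrt A+AU'(x)},$$

which gives the bound on $G$. Laplace's method at $(y,y')=(0,-1)$ gives $k_\beta\sim\kappa e^{-\beta\Delta}$. The region $y'>x_0$ contributes at most $\beta e^{\beta[\Delta-U(x_0)]}$ to $G(0)$.

**Part 2.** Normalize $e^{\beta H}$ on the domain of (5) to a probability law $\mathsf E_x$. On this domain $H\le U_+(x)$. By Part 1, $G_\beta(x)\ge cA^{-1/2}e^{\beta U(x)}$ on $[-1,0]$, and $G_{\beta/2}\asymp G_\beta$ for $x\le-1$. Together with the upper bound on $G$, these give

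$$\mathsf E_x\,e^{\beta(U_+(x)-H)/2}=\frac{2e^{\beta U_+(x)/2}\,G_{\beta/2}(x)}{G_\beta(x)}\le A^C.$$

The $j$th moment of $U_+(x)-H$ is therefore $O((\ell/A)^j)$. The $\beta$-derivatives of $\ln g$ are the differences between the cumulants of $H$ under $\mathsf E_x$ and $\mathsf E_0$. All three assertions follow.

**Part 3.** The inner integral in (5) is nondecreasing in $y$ after the factor $e^{\beta U(y)}$ is removed. Hence

$$1/q\le C\ell A^{-1/2}e^{-\beta U}+J.$$

On the slope, the first term is $o(A^{-1/2})$. Its product with $\beta U'$ also tends to zero, because $U'\le C\sqrt U$.

Given $\epsilon>0$, there is $\epsilon'>0$ such that $U'(y)\ge(1-\epsilon)U'(x)$ whenever $0\le x-y\le\epsilon'(x+1)$. These $y$ contribute at most $(1-\epsilon)^{-1}$ to $\beta U'J$. The remaining $y$ contribute at most $CA(x+1)^2e^{-cA(x+1)^2}=o(1)$. This proves both lower bounds on $q$. The upper bound follows from $G\ge cA^{-1/2}e^{\beta U}$.

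**Part 4.** For $x\in[x_1,0]$,

$$\frac1q=\int_{x_0}^xe^{-\beta[U(x)-U(y)]}dy+O(e^{-cA}),$$

and the first two $\beta$-derivatives of the remainder are also $O(e^{-cA})$. In this integral, $U(x)-U(x-t)\asymp t(|x|+t)$. Consequently,

$$q\asymp\sqrt A+A|x|,\qquad \partial_\beta q\asymp q/A,\qquad |\partial_\beta^2q|\le Cq/A^2.$$

Since $\ln g=-\int_x^0q$, we obtain

$$h\asymp A^{-1}\!\int_x^0q\le CU'q/A,\qquad |V|\le CA^{-2}\!\int_x^0q\le Ch/A.$$

This completes the proof. ∎
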